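\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A heat flow proof of the covering bound\\ for designs in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{design} is a finite subset of a space that integrates the low eigenfunctions of the Laplacian exactly. Eidelstein and Samorodnitsky showed that in a sufficiently symmetric manifold or graph, the copies of a symmetric domain with eigenvalue $\lambda$, placed around the points of a design of strength $t$, miss at most a $\lambda/t$ fraction of the space. This forces the design to be large.

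We give a short proof of all cases of this theorem, with the same constant. Let heat flow in the domain, and discard whatever leaks out. What remains decays at rate at most $\lambda$. Summing over the design shows that it decays at rate at least $t$ times the uncovered fraction.

The argument uses no eigenfunction of the domain, no information about its boundary, and no theory of zonal spherical functions.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected smooth Riemannian manifold or a finite regular graph. An association scheme is made into a graph by choosing one of its symmetric relations. We write $V$ for the Riemannian or counting measure, scaled so that $V(M)=1$. Inner products and norms are those of the real space $L^2(V)$. The Laplacian $\Delta$ is $-\operatorname{div}\operatorname{grad}$ on a manifold, and $kI-A$ on a $k$-regular graph with adjacency matrix $A$. With these signs it is positive semidefinite.

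For $t>0$, let $W_t$ consist of the functions of mean zero in the span of the eigenfunctions of $\Delta$ with eigenvalue less than $t$.

\begin{definition}
A nonempty finite set $\D\subseteq M$ is a \emph{design of strength $t$} if
\[
\sum_{y\in\D}\phi(y)=0\qquad\text{for every }\phi\in W_t .
\]
\end{definition}

Equivalently, averaging over $\D$ gives the correct mean for every eigenfunction with eigenvalue less than $t$. When $M$ is connected, only the eigenvalues in $(0,t)$ impose a condition.

Let $\Omega\subseteq M$ be nonempty and open. A \emph{test function} is a smooth function with compact support in $\Omega$. In a graph, every subset is open and every function vanishing outside $\Omega$ is a test function. The \emph{eigenvalue} of $\Omega$ is
\[
\lambda(\Omega)=\inf\bigl\{\ip{\Delta u}{u}:\ u\text{ is a test function},\ \|u\|=1\bigr\}.
\]
For a normal domain in a manifold, this is the lowest Dirichlet eigenvalue \cite[Ch.~I]{Chavel}.

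Suppose that a group $\I$ of symmetries acts transitively on $M$, and fix a point $o\in M$. For each $y\in M$ choose any $\tau_y\in\I$ with $\tau_y y=o$. The set $\Omega_y=\tau_y^{-1}\Omega$ is the \emph{copy of $\Omega$ around $y$}. Our subject is the following result.

\begin{theorem}[Eidelstein and Samorodnitsky \cite{ES}]\label{thm:main}
Let $M$ and $\Omega$ satisfy the symmetry assumptions of Theorem~\ref{thm:manifold} or of Theorem~\ref{thm:graph}, and let $\lambda=\lambda(\Omega)<t$. Then every design $\D$ of strength $t$ satisfies
\begin{equation}\label{eq:main}
V\Bigl(\,\bigcup_{y\in\D}\Omega_y\Bigr)\ \ge\ \frac{t-\lambda}{t}\,V(M),
\qquad\text{and hence}\qquad
|\D|\ \ge\ \frac{t-\lambda}{t}\cdot\frac{V(M)}{V(\Omega)} .
\end{equation}
\end{theorem}

Bounds in terms of eigenvalues of subsets of the Hamming cube are due to Friedman and Tillich \cite{FT}, and the covering argument for general designs in the cube is due to Navon and Samorodnitsky \cite{NS}. On the sphere, \eqref{eq:main} gives Yudin's bound \cite{Yudin}. The contribution of this note is a simpler proof of the general theorem.

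\subsection{Discussion}

The only earlier proof of Theorem~\ref{thm:main} in this generality that we know of is the one in \cite{ES}. It sums translates of the first Dirichlet eigenfunction of $\Omega$ over $\D$ and estimates the Dirichlet energy of the sum from both sides. We keep three ideas from \cite{NS,ES}: summing translates over $\D$, showing that the sum is orthogonal to $W_t$, and applying Cauchy--Schwarz on its support.

We apply these ideas to a different family of functions. Starting from the indicator of $\Omega$, we repeatedly apply the heat operator and delete the part outside $\Omega$. This choice, together with a direct proof of orthogonality, removes the three technical parts of the original argument.

\begin{itemize}
\item \emph{The eigenfunction.} In \cite{ES} one needs its existence, its smoothness up to the boundary, its sign (from Courant's theorem), and a way to make it symmetric. Our functions are nonnegative and symmetric by construction.

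\item \emph{The overlaps.} On manifolds, the energy estimate in \cite{ES} uses weak gradients and Green's formula on each $\Omega_y\cap\Omega_z$, after a perturbation that makes the boundaries transversal. In its place we use the fact that deleting part of a nonnegative function makes it smaller. As a result, $\Omega$ needs no regularity.

\item \emph{The harmonic analysis.} For symmetric spaces, orthogonality is derived in \cite{ES} from the algebra of invariant differential operators and the uniqueness of its invariant joint eigenfunctions. A parallel theory is set up there for association schemes. Here each case follows from a single identity: \eqref{eq:abelian}, \eqref{eq:symmetric} or \eqref{eq:scheme}.
\end{itemize}

The one analytic fact that we add is the nonnegativity of the heat kernel of $M$.

\medskip
\noindent\textbf{Sources and related work.} Estimate \eqref{eq:step} is modeled on the standard proof that a random walk on an expander seldom stays inside a small set (Ajtai, Koml\'os and Szemer\'edi \cite{AKS}; see \cite[\S3]{HLW}). The strength of the design plays the role of the spectral gap. Lemma~\ref{lem:slow} is a form of the classical fact that $\lambda(\Omega)$ governs the decay of heat absorbed outside $\Omega$. The use of geodesic symmetries in \eqref{eq:symmetric} is a version of Gelfand's trick \cite{Gelfand}.

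Steinerberger \cite{St} runs the heat flow, without absorption, from the points of a design, and obtains asymptotic bounds on its size in a general compact manifold. Linial and Loyfer \cite{LL} prove the asymptotic first linear programming bound for binary codes by counting walks, which also avoids the eigenfunction of a ball. Chailloux and Debris-Alazard \cite{CD} develop a dual form of the Friedman--Tillich method for codes in $Q$-polynomial schemes. We do not improve the bound \eqref{eq:main}. For spherical designs of strength proportional to the dimension, a stronger cardinality bound is given by Salmon \cite{Salmon}.

\section{Riemannian manifolds}

\subsection{Preliminaries}\label{sec:prelim}

Let $\I$ be a closed transitive subgroup of the isometry group of $M$, for instance the whole group. We use three standard facts.

\begin{enumerate}
\item[(a)] \emph{The spectrum} \cite[Ch.~I]{Chavel}. The space $L^2(V)$ has an orthonormal basis of smooth functions $\phi_j$ with $\Delta\phi_j=\theta_j\phi_j$ and $\theta_j\ge0$. Only finitely many $\theta_j$ lie below any bound. The Laplacian commutes with $h\mapsto h\circ g$ for every isometry $g$. Hence isometries preserve $W_t$ and commute with the orthogonal projection $E$ onto $W_t$.

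\item[(b)] \emph{The heat operator} \cite[Ch.~VI]{Chavel}. For $s>0$, the operator $P=e^{-s\Delta}$, defined by $P\phi_j=e^{-s\theta_j}\phi_j$, has a continuous nonnegative integral kernel. Thus it preserves pointwise inequalities. It is self-adjoint, fixes constants, and commutes with isometries.

\item[(c)] \emph{Haar measure.} The group $\I$ is compact, so it has a probability measure $dg$ invariant under left and right multiplication. For every bounded Borel function $h$ and every $y\in M$ we have $\int_\I h(gy)\,dg=\int_M h\,dV$. (By transitivity the left side does not depend on $y$. Now integrate over $y$.)
\end{enumerate}

The manifold $M$ is \emph{globally symmetric} if for each $z\in M$ there is an isometry $\sigma_z$ that fixes $z$ and reverses the geodesics through $z$. A product $\sigma_z\sigma_m$ lies in the identity component of the isometry group, as one sees by moving $m$ to $z$ \cite[Ch.~IV]{Helgason}.

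\subsection{The covering theorem for manifolds}\label{sec:proof}

\begin{theorem}\label{thm:manifold}
Let $\Omega\subseteq M$ be a nonempty open set, invariant under a subgroup $\I_0$ of $\I$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\I_0$ is normal in $\I$, with abelian quotient.
\item[(ii)] $M$ is globally symmetric, $\I$ contains the identity component of the isometry group, and $\I_0=\{g\in\I: go=o\}$.
\end{enumerate}
Then \eqref{eq:main} holds for every design $\D$ of strength $t>\lambda=\lambda(\Omega)$.
\end{theorem}

\begin{proof}
Let $U=\bigcup_{y\in\D}\Omega_y$ and $v=V(U)$. Fix $s>0$ and let $P=e^{-s\Delta}$. Define
\[
f_0=\one_\Omega,\qquad f_{n+1}=\one_\Omega\cdot Pf_n,\qquad F_n=\sum_{y\in\D}f_n\circ\tau_y .
\]
Each $F_n$ vanishes outside $U$. Since $0\le f_{n+1}\le Pf_n$ and $P$ commutes with isometries,
\[
0\le F_{n+1}\le PF_n .
\]
We need two more properties of these functions, which are proved in Lemmas~\ref{lem:slow} and~\ref{lem:design}.
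\begin{enumerate}
\item They decay slowly: $\limsup_{n\to\infty}\|F_n\|^{1/n}\ge e^{-s\lambda}$.
\item They are \emph{design-like}, in the terminology of \cite{ES}: each $F_n$ is orthogonal to $W_t$.
\end{enumerate}

Let $c$ be the mean of $F_n$. By Cauchy--Schwarz, $c^2=\ip{F_n}{\one_U}^2\le v\|F_n\|^2$. By the second property, the expansion of $F_n-c$ involves only eigenvalues $\theta_j\ge t$. Therefore
\begin{equation}\label{eq:step}
\|F_{n+1}\|^2\le\|PF_n\|^2\le c^2+e^{-2st}\bigl(\|F_n\|^2-c^2\bigr)\le\bigl(v+(1-v)e^{-2st}\bigr)\|F_n\|^2 .
\end{equation}
Iterating \eqref{eq:step} and comparing with the first property gives $e^{-2s\lambda}\le v+(1-v)e^{-2st}$, that is,
\[
1-v\ \le\ \frac{1-e^{-2s\lambda}}{1-e^{-2st}} .
\]
Letting $s\to0$, we obtain $1-v\le\lambda/t$. This is the first inequality in \eqref{eq:main}. The second follows because $v\le|\D|\,V(\Omega)$.
\end{proof}

The first property does not depend on assumptions (i) and (ii).

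\begin{lemma}\label{lem:slow}
$\limsup_{n\to\infty}\|F_n\|^{1/n}\ge e^{-s\lambda}$.
\end{lemma}

\begin{proof}
The operator $Qh=\one_\Omega\cdot P(\one_\Omega h)$ is self-adjoint and preserves pointwise inequalities, and $f_n=Q^n\one_\Omega$. Let $u$ be a test function with $\|u\|=1$. By convexity of the exponential,
\[
\ip{Qu}{u}=\ip{Pu}{u}=\sum_j\ip{u}{\phi_j}^2e^{-s\theta_j}\ \ge\ e^{-s\ip{\Delta u}{u}} .
\]
By Cauchy--Schwarz, $\ip{Q^{2m}u}{u}=\|Q^mu\|^2\ge\ip{Q^mu}{u}^2$ for every $m$. So when $n$ is a power of two,
\[
e^{-ns\ip{\Delta u}{u}}\ \le\ \ip{Q^nu}{u}\ \le\ \|Q^nu\|\ \le\ \|u\|_\infty\|f_n\|\ \le\ \|u\|_\infty\|F_n\| .
\]
The third inequality holds because $|u|\le\|u\|_\infty\one_\Omega$. The fourth holds because $0\le f_n\circ\tau_y\le F_n$ for $y\in\D$. Take $n$-th roots, let $n\to\infty$, and then optimize over $u$.
\end{proof}

\subsection{The functions $F_n$ are design-like}

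Both $P$ and multiplication by $\one_\Omega$ preserve $\I_0$-invariance. So every $f_n$ is $\I_0$-invariant, and it takes values in $[0,1]$. The next lemma therefore gives the second property.

\begin{lemma}\label{lem:design}
Assume (i) or (ii), and let $f$ be a bounded $\I_0$-invariant Borel function. Write $f^y=f\circ\tau_y$. Then $F=\sum_{y\in\D}f^y$ is orthogonal to $W_t$.
\end{lemma}

\begin{proof}
\emph{Case (i).} For $g\in\I$, the conjugate $\tau_yg\tau_y^{-1}$ lies in the coset $\I_0g$. Hence $f^y(gy)=f(\tau_yg\tau_y^{-1}o)=f(go)$. By fact (c), every $\phi\in W_t$ satisfies
\begin{equation}\label{eq:abelian}
\ip{f^y}{\phi}=\int_\I f(go)\,\phi(gy)\,dg .
\end{equation}
Sum over $y\in\D$. The integrand becomes zero, because $\phi\circ g\in W_t$.

\emph{Case (ii).} Fix $z\in M$. Given $y$, let $m$ be the midpoint of a geodesic from $y$ to $z$, so that $\sigma_m$ interchanges $y$ and $z$. Then $g=\sigma_z\sigma_m\in\I$ satisfies $gy=z$ and $gz=\sigma_zy$. The element $\tau_zg\tau_y^{-1}$ fixes $o$, so $f^y=f^z\circ g$. Since $E$ commutes with $g$,
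\begin{equation}\label{eq:symmetric}
(Ef^y)(z)=(Ef^z)(gz)=(Ef^z)(\sigma_zy).
\end{equation}
As a function of $y$, the right side belongs to $W_t$. Summing over $y\in\D$ gives $(EF)(z)=0$. Since $z$ was arbitrary, $EF=0$.
\end{proof}

\section{Graphs}

Now let $M$ be a finite $k$-regular graph and $\I$ a transitive group of automorphisms of $M$.

\begin{theorem}\label{thm:graph}
Let $\Omega\subseteq M$ be nonempty. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Omega$ is invariant under a normal subgroup $\I_0$ of $\I$ with abelian quotient.
\item[(ii)] Adjacency in $M$ is one of the relations $R_0,\dots,R_d$ of a commutative association scheme, $\I$ preserves each relation, and $\Omega$ is a union of classes $\{x:(x,o)\in R_i\}$.
\end{enumerate}
Then \eqref{eq:main} holds for every design $\D$ of strength $t>\lambda=\lambda(\Omega)$.
\end{theorem}

Two further cases are listed in \cite{ES}, and both fall under (ii). One is a union of spheres about $o$ in a distance regular graph, where the scheme is given by the distance. The other is a set invariant under the stabilizer of $o$ in a distance transitive graph, and such a set is a union of spheres.

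\begin{proof}
Facts (a)--(c) of Section~\ref{sec:prelim} hold for graphs, with automorphisms in place of isometries. Fact (a) is the spectral theorem for a symmetric matrix, and in (c) we use the uniform measure on $\I$. For (b), the matrix
\[
e^{-s\Delta}=e^{-sk}\sum_{j\ge0}\frac{s^jA^j}{j!}
\]
has nonnegative entries. Section~\ref{sec:proof} and case (i) of Lemma~\ref{lem:design} use nothing else about $M$, so they apply verbatim. What is left is to show that the $F_n$ are design-like in case (ii), and this is Lemma~\ref{lem:scheme}.
\end{proof}

\subsection{Association schemes}

Let $\A$ be the Bose--Mesner algebra, which consists of the real $M\times M$ matrices that are constant on each relation. By the definition of a commutative scheme \cite{BI}, it is a commutative algebra under matrix multiplication, and it contains the identity and the all-ones matrix $J$.

\begin{lemma}\label{lem:scheme}
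In case (ii) of Theorem~\ref{thm:graph}, each $F_n$ is orthogonal to $W_t$.
\end{lemma}

\begin{proof}
The matrix $P$ and the spectral projection $E+J/|M|$ are polynomials in $\Delta\in\A$. So $P$ and $E$ belong to $\A$.

The functions that are constant on each class $\{x:(x,o)\in R_i\}$ are exactly the columns $K(\cdot,o)$ with $K\in\A$. They include $\one_\Omega$, and they are preserved by $P$ and by multiplication by $\one_\Omega$. Hence $f_n=K_n(\cdot,o)$ for some $K_n\in\A$. Now $f_n(\tau_yx)=K_n(\tau_yx,\tau_yy)=K_n(x,y)$, so $F_n=K_n\one_\D$. The design condition says that $E\one_\D=0$, and therefore
\begin{equation}\label{eq:scheme}
EF_n=EK_n\one_\D=K_nE\one_\D=0 ,
\end{equation}
as required.
\end{proof}

\begin{remark}
For association schemes the transitive group assumed in \cite{ES} can be dropped. Define $\Omega_y$ to be the support of $K_0(\cdot,y)$, and define $F_n=K_n\one_\D$. Every relation occurs in every column, the same number of times in each. So the inequalities $0\le f_{n+1}\le Pf_n$ give $0\le K_{n+1}\le PK_n$ entrywise, and hence $0\le F_{n+1}\le PF_n$. For the same reason $F_n$ vanishes outside $U$, $\|F_n\|\ge\|f_n\|$, and $V(\Omega_y)=V(\Omega)$. These facts and \eqref{eq:scheme} are all that Section~\ref{sec:proof} needs. In particular, \eqref{eq:main} holds for unions of spheres in every distance regular graph.
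\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{Deterministic simulation in LOGSPACE}, Proc. 19th ACM Symposium on Theory of Computing (1987), 132--140.

\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{CD} A. Chailloux and T. Debris-Alazard, \emph{New solutions to Delsarte's dual linear programs}, arXiv:2405.07666.

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{ES} N. Eidelstein and A. Samorodnitsky, \emph{Lower bounds for designs in symmetric spaces}, arXiv:1007.3546.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005), 700--718.

\bibitem{Gelfand} I. M. Gelfand, \emph{Spherical functions on symmetric Riemannian spaces}, Dokl. Akad. Nauk SSSR 70 (1950), 5--8.

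\bibitem{Helgason} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{LL} N. Linial and E. Loyfer, \emph{An elementary proof of the first LP bound on the rate of binary codes}, arXiv:2303.16619.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009), 199--207.

\bibitem{Salmon} A. Salmon, \emph{The linear programming exponent of spherical designs}, arXiv:2612.00830.

\bibitem{St} S. Steinerberger, \emph{Spectral limitations of quadrature rules and generalized spherical designs}, arXiv:1708.08736.

\bibitem{Yudin} V. A. Yudin, \emph{Lower bounds for spherical designs}, Izv. Math. 61 (1997), 673--683.

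\end{thebibliography}

\end{document}
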